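\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On the smoothness of balanced nilpotent centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over a complete discrete valuation ring, and let $x\in\Lie(G)$ be a balanced nilpotent section. We give a short proof of Hardesty's theorem that the centralizer $G^x$ is smooth. The only fact about nilpotent elements that it uses is the existence of the Jacobson--Morozov parabolic on the generic fiber. The Bruhat decomposition and Hensel's lemma then lift every point of the special fiber of $G^x$. In mixed characteristic, no hypothesis on the residue characteristic is needed. Separately, we give a case-free proof that the two geometric fibers of $G^x$ have isomorphic component groups when the residue characteristic is good.
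\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\O$ is a complete discrete valuation ring, $\omega$ is a uniformizer, $\K=\O[\omega^{-1}]$ and $\F=\O/\omega\O$. Subscripts indicate base change, and we identify a finite free $\O$-module with the corresponding affine space. We fix a split reductive $\O$-group scheme $G$, with split maximal torus $T$ and Lie algebra $\fg$, and write $g\cdot y$ for the adjoint action. A characteristic is called \emph{good} if it is zero or a good prime for the root system of $G$.

Elements of the $\O$-module $\fg$ are called \emph{sections}. A section $x$ is \emph{nilpotent} if $x_\K$ is nilpotent, in which case so is $x_\F$. Its scheme-theoretic centralizer is denoted by $G^x$. The fibers $G^x_\K$ and $G^x_\F$ are the centralizers of $x_\K$ and $x_\F$. The following notion is due to McNinch \cite{mcninch-local}.

\begin{defn}\label{defn:balanced}
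A section $x$ is \emph{balanced} if $G^x_\K$ and $G^x_\F$ are smooth and have the same dimension. We denote this dimension by $d$.
\end{defn}

\subsection{Smoothness of the centralizer}
The definition does not visibly prevent a component of $G^x_\F$ from being isolated from the generic fiber. The main theorem says that this does not happen for nilpotent sections.

\begin{thm}\label{thm:smooth}
Suppose that $\operatorname{char}\K$ is good. Then $G^x$ is smooth over $\O$ for every balanced nilpotent section $x$.
\end{thm}

\begin{rmk}
Hardesty \cite[Theorem~1.6]{hardesty} proved this when $\F$ is perfect and the fibers of $G$ are geometrically standard. Geometrically standard groups have good characteristic, so Theorem~\ref{thm:smooth} contains his statement. When $\operatorname{char}\K=0$, it also allows bad residue characteristic. The whole proof is in \S\ref{sec:smooth}.
\end{rmk}

\subsection{Comparison of component groups}
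For $\bk\in\{\ol\K,\ol\F\}$, let $A(x_\bk)$ be the group of connected components of $G^x_\bk$. We also reprove the companion result \cite[Theorem~1.8]{hardesty}.

\begin{thm}\label{thm:components}
Suppose that $\operatorname{char}\F$ is good. Then $A(x_{\ol\K})\cong A(x_{\ol\F})$ for every balanced nilpotent section $x$.
\end{thm}

\begin{rmk}
This is proved in \S\ref{sec:components}. It plays no part in the proof of Theorem~\ref{thm:smooth}.
\end{rmk}

\subsection{Comments on earlier work}
Smoothness was first asserted in \cite{mcninch-section}, with a gap pointed out in \cite[Remark~4.20]{booher}. We know of three complete proofs.

Hardesty \cite{hardesty} shows that the closure of $G^x_\K$ is smooth by comparing distribution algebras. He then counts components, using the results of \cite{mcninch-sommers} for adjoint groups and a sequence of isogenies.

Achar, Hardesty and Riche \cite[\S3]{ahr} give a much shorter argument for $\operatorname{char}\K=0$, by means of an integral Slodowy slice. The slice is built from an associated cocharacter defined over $\O$, whose existence comes from \cite{mcninch-local}.

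The closest proof to ours is that of Cotner \cite[\S1.2]{cotner}, whose theorem also covers reduced bases and certain non-nilpotent sections. He finds a parabolic subgroup $P$ over $\O$ such that $P^x$ is flat and agrees with $G^x$ on both fibers. We follow this outline. The extension of the parabolic from $\K$ to $\O$, and the smoothness of the stabilizer of a point with dense separable orbits, already appear in \cite{mcninch-section}.

All three proofs describe the special fiber using the theory of nilpotent orbits in the residue characteristic, and need that description to be compatible with the one over $\K$. Our simplification is to remove this step. We apply the theory over $\ol\K$ only. On the special fiber, density of the $P$-orbit is then a rank count (Lemma~\ref{lem:orbit}), and the inclusion $G^x(\F)\subseteq P(\F)$ follows from the Bruhat decomposition (Lemma~\ref{lem:bruhat}). The latter lemma is the new point. It is an elementary substitute for the Kempf--Rousseau theory by which Premet \cite{premet} obtains such inclusions in good characteristic. No associated cocharacter for $x_\F$, Bala--Carter label, slice or component group enters the proof. For $\operatorname{char}\K=0$, the only input about nilpotent elements is the classical theory of $\mathfrak{sl}_2$-triples.

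As for component groups, Cotner \cite{cotner} has a case-free treatment based on Alper's theory of geometrically reductive group schemes \cite{alper}. In \S\ref{sec:components} we use a direct argument with the Cartan decomposition instead. The link between that decomposition and reductivity is the subject of \cite{ahh}.

\section{A parabolic subgroup containing the centralizer}\label{sec:smooth}

Let $x$ be a balanced nilpotent section, and assume that $\operatorname{char}\K$ is good.

\subsection{}\label{ssec:setup}
For a cocharacter $\lambda$ of $G$ or of one of its geometric fibers, let $\fg(\lambda,i)$ be the weight spaces in the Lie algebra. Let $P_\lambda$ be the parabolic subgroup with Lie algebra $\bigoplus_{i\ge0}\fg(\lambda,i)$. It stabilizes
\[
\fv_\lambda=\bigoplus_{i\ge 2}\fg(\lambda,i).
\]
We quote one standard result over a field.

\begin{prop}[{\cite[Lemma~5.3 and Proposition~5.9]{jantzen}}]\label{prop:field}
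Let $\bk$ be an algebraically closed field over $\O$ of good characteristic, and let $y\in\fg_\bk$ be nilpotent. Then $y$ has an associated cocharacter $\lambda$. For any such $\lambda$, we have $y\in\fg(\lambda,2)$, the centralizer of $y$ in $G(\bk)$ lies in $P_\lambda(\bk)$, and $P_\lambda(\bk)\cdot y$ is dense in $\fv_\lambda$.
\end{prop}

In characteristic zero, $\lambda$ is the cocharacter given by an $\mathfrak{sl}_2$-triple through $y$.

We may replace $\O$ by any complete discrete valuation ring dominating it, since the hypotheses persist and smoothness descends along faithfully flat maps. So assume that $\F$ is algebraically closed. Apply Proposition~\ref{prop:field} to $x_{\ol\K}$, and write the cocharacter as $g\lambda g^{-1}$, where $\lambda$ is a cocharacter of $T$ and $g\in G(\ol\K)$. After a finite extension of $\K$ we have $g\in G(\K)$. Set
\[
P=P_\lambda,\qquad \fp=\Lie(P),\qquad \fv=\fv_\lambda,
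\]
all of which are defined over $\O$. By the Iwasawa decomposition $G(\K)=G(\O)P(\K)$ \cite[4.4.3]{bt}, we can write $g=kq$ with $k\in G(\O)$ and $q\in P(\K)$. Replacing $x$ by $k^{-1}\cdot x=q\cdot(g^{-1}\cdot x)$, we may assume that
\begin{equation}\label{eqn:setup}
x\in\fv,\qquad G^x(\ol\K)\subseteq P(\ol\K),\qquad P(\ol\K)\cdot x\ \text{ is dense in }\ \fv_{\ol\K}.
\end{equation}

\subsection{}
We now transfer these properties to the special fiber.

\begin{lem}\label{lem:orbit}
The orbit map $a:P\to\fv$, $q\mapsto q\cdot x$, is smooth. In particular, $P^x=a^{-1}(x)$ is smooth over $\O$.
\end{lem}

\begin{proof}
By \eqref{eqn:setup}, $\rk\fv=\rk\fp-d$. The kernel of the map $\fp_\F\to\fv_\F$, $\xi\mapsto[\xi,x_\F]$, lies in $\Lie(G^x_\F)$, which has dimension $d$ because $x$ is balanced. So this map is onto, and Nakayama's lemma gives $[\fp,x]=\fv$. Thus the differential of $a$ is surjective along the identity section, and hence everywhere by equivariance. Since $P$ and $\fv$ are smooth over $\O$, it follows that $a$ is smooth.
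\end{proof}

\begin{lem}\label{lem:bruhat}
Every element of $G^x(\F)$ lifts to $G^x(\O)$. Consequently, $G^x(\F)\subseteq P(\F)$.
\end{lem}

\begin{proof}
Let $\bar g\in G^x(\F)$. By the Bruhat decomposition, $\bar g=\bar q_1^{\,-1}w_\F\,\bar q_2$ with $\bar q_1,\bar q_2\in P(\F)$ and $w\in N_G(T)(\O)$. Since $\bar g$ fixes $x_\F$,
\[
\bar q_1\cdot x_\F=w_\F\,\bar q_2\cdot x_\F\ \in\ \fv_\F\cap (w\cdot\fv)_\F.
\]
Both $\fv$ and $w\cdot\fv$ are sums of root spaces, so this vector lifts to some $z\in\fv\cap w\cdot\fv$. By Lemma~\ref{lem:orbit}, the $\O$-schemes $a^{-1}(z)$ and $a^{-1}(w^{-1}\cdot z)$ are smooth. They contain $\bar q_1$ and $\bar q_2$ respectively, so Hensel's lemma provides lifts $q_1,q_2\in P(\O)$ with
\[
q_1\cdot x=z,\qquad q_2\cdot x=w^{-1}\cdot z.
\]
Then $g=q_1^{-1}wq_2$ lifts $\bar g$ and fixes $x$. By \eqref{eqn:setup}, $g\in G(\O)\cap P(\K)=P(\O)$, and so $\bar g\in P(\F)$.
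\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $I\subseteq\O[G^x]$ be the ideal of $P^x$. By \eqref{eqn:setup} and Lemma~\ref{lem:bruhat}, $I$ vanishes at every point of $G^x(\ol\K)$ and of $G^x(\F)$. Both geometric fibers are reduced, so $I$ maps to zero in $\K[G^x]$ and in $\F[G^x]$. As $I$ is finitely generated, the first statement gives $\omega^nI=0$ for some $n$. The second gives $I\subseteq\omega\O[G^x]$. Since $\O[G^x]/I=\O[P^x]$ is torsion-free by Lemma~\ref{lem:orbit}, this forces $I=\omega I$. Hence $I=\omega^nI=0$, and $G^x=P^x$ is smooth.
\end{proof}

\section{Component groups of the fibers}\label{sec:components}

In this section $\operatorname{char}\F$ is good, and therefore so is $\operatorname{char}\K$. Component groups are unchanged by extensions of algebraically closed fields, so we may keep the reductions of \S\ref{ssec:setup}. In particular, $\F=\ol\F$.

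\subsection{Passing to the reductive part}
Choose a cocharacter $\psi$ of $G_\F$ associated to $x_\F$. Besides Proposition~\ref{prop:field}, we need to know that the centralizer of $\psi$ in $G^x_\F$ has reductive identity component \cite[\S\S5.10--5.11]{jantzen}. Lifts of $\psi$ as in the next lemma were introduced in \cite{mcninch-local}.

\begin{lem}\label{lem:cochar}
The cocharacter $\psi$ lifts to a cocharacter $\phi$ of $G$ such that $x\in\fg(\phi,2)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:orbit}, $P(\F)\cdot x_\F$ is the open orbit in $\fv_\F$, so it is stable under nonzero scalars. Since $\psi(t)\cdot x_\F=t^2x_\F$ and $G^x(\F)\subseteq P(\F)$, the cocharacter $\psi$ takes values in $P_\F$. The affine group scheme
\[
N=\{(q,t)\in P\times\Gm \mid q\cdot x=t^2x\}
\]
is smooth, because $N\to\Gm$ is a base change of $a$. Cocharacters of the special fiber of a smooth affine $\O$-group scheme lift to $\O$ \cite[Exp.~IX, 3.6 and 7.1]{sga3}. Lift $t\mapsto(\psi(t),t)$ to a cocharacter of $N$. Its second component is an endomorphism of $\Gm$ reducing to the identity, so it is the identity. Let $\phi$ be its first component.
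\end{proof}

Set $P'=P_\phi$, $\fp'=\Lie(P')$ and $\fv'=\fv_\phi$. Let $L$ be the centralizer of $\phi$ in $G$, with Lie algebra $\fl$. It is reductive, and it is split because $\O$ is strictly henselian. Finally, set
\[
E=\fg(\phi,2),\qquad H=L^x.
\]
Proposition~\ref{prop:field}, applied to $x_\F$, gives $G^x_\F\subseteq P'_\F$ and $\rk\fv'=\rk\fp'-d$. As in Lemma~\ref{lem:orbit}, it follows that $[\fp',x]=\fv'$. Taking weight $2$, we get $[\fl,x]=E$. So the orbit map $L\to E$ of $x$ is smooth, and $H$ is a smooth affine group scheme with $H_\F^\circ$ reductive.

\begin{lem}\label{lem:retract}
For $\bk\in\{\ol\K,\F\}$, the inclusion $H_\bk\subseteq G^x_\bk$ induces an isomorphism of component groups.
\end{lem}

\begin{proof}
We first show that $G^x(\ol\K)\subseteq P'(\ol\K)$. Consider the closed subscheme
\[
Q=\{gP'\mid g^{-1}\cdot x\in\fv'\}\subseteq G/P'.
\]
If $gP'\in Q(\F)$, then the stabilizer of $g^{-1}\cdot x_\F$ in $P'_\F$ has dimension at most $d$, so its $P'_\F$-orbit is the dense orbit in $\fv'_\F$. Hence $g\in G^x(\F)P'(\F)=P'(\F)$, and $Q_\F$ has only one point. The tangent space there is zero, since $[\xi,x_\F]\in\fv'_\F=[\fp'_\F,x_\F]$ implies $\xi\in\fp'_\F+\Lie(G^x_\F)=\fp'_\F$. Thus $Q_\F=\Spec(\F)$. Being proper with finite special fiber, $Q$ is finite over $\O$, and $\O\to\O[Q]$ is onto by Nakayama's lemma. So the base point is the only element of $Q(\ol\K)$. It is therefore fixed by $G^x(\ol\K)$, as claimed.

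Now $G^x_\bk\subseteq P'_\bk$ for both choices of $\bk$, and $\phi$ normalizes $G^x$. The map $g\mapsto\lim_{t\to0}\phi(t)g\phi(t)^{-1}$ is thus a retraction of $G^x_\bk$ onto $H_\bk$, and each point lies in the same component as its image.
\end{proof}

\subsection{Halving a point of $H$}
Fix a closed embedding $L\subseteq SL_n$ over $\O$, and extend the absolute value of $\K$ to $\ol\K$. For $g\in L(\ol\K)$, set $\|g\|=\max_{i,j}|g_{ij}|$. This number is at least $1$, and it is unchanged when $g$ is multiplied on either side by an integral point of $SL_n$.

\begin{lem}\label{lem:halving}
Every $g\in H(\ol\K)$ can be written as $g_1g_2$, where $g_1,g_2\in H(\ol\K)$ and $\|g_1\|=\|g_2\|=\|g\|^{1/2}$.
\end{lem}

\begin{proof}
The quotient of a reductive group by a subgroup with reductive identity component is affine \cite{richardson}. So the open orbit $\Omega=L_\F\cdot x_\F\cong L_\F/H_\F$ is affine, and its complement in the vector space $E_\F$ is empty or of pure codimension one. Hence $\Omega=\{f\ne0\}$ for a square-free polynomial $f$. As $f$ is unique up to a scalar, it is a semi-invariant of $L_\F$.

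Enlarge $\O$ by a finite extension so that $g\in L(\K)$, and apply the Cartan decomposition \cite[4.4.3]{bt}. After adjoining a square root $c$ of the uniformizer, we have
\[
g=k_1\,\mu(c^2)\,k_2,
\]
where $k_1,k_2\in L(\O)$ and $\mu$ is a cocharacter of $L$ over $\O$. Put $y=k_2\cdot x$ and $y'=k_1^{-1}\cdot x$. These are elements of $E$ reducing into $\Omega$. Since $g$ fixes $x$, their components in the weight spaces of $\mu$ satisfy $y'_j=c^{2j}y_j$. The components of $z=\mu(c)\cdot y$ are $c^jy_j=c^{-j}y'_j$. It follows that $z\in E$, and that
\[
z_\F=(y_0)_\F=\lim_{t\to0}\mu(t)\cdot y_\F=\lim_{t\to\infty}\mu(t)\cdot y'_\F.
\]
There is an integer $r$ such that $f(\mu(t)\cdot v)=t^rf(v)$ for all $v\in E_\F$. As $f(y_\F)$ and $f(y'_\F)$ are nonzero, the first limit forces $r\ge0$ and the second forces $r\le0$. Therefore $f(z_\F)=f(y_\F)\ne0$, that is, $z_\F\in\Omega$.

The orbit map $L\to E$ is smooth, so by Hensel's lemma $z=k\cdot x$ for some $k\in L(\O)$. Set
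\[
g_1=k_1\mu(c)k,\qquad g_2=k^{-1}\mu(c)k_2.
\]
Then $g=g_1g_2$. The element $g_2$ fixes $x$, and hence so does $g_1$. Finally, $\mu$ is diagonalizable over $\O$, so $\|g_i\|=\|\mu(c)\|=\|\mu(c^2)\|^{1/2}=\|g\|^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}
If a smooth affine $\O$-group scheme has a special fiber with reductive identity component, then its relative identity component is reductive, open and closed \cite[Propositions~3.1.3 and~3.1.9]{conrad}. This applies to $H^\circ\subseteq H$. Hence both maps
\[
H(\F)/H^\circ(\F)\longleftarrow H(\O)/H^\circ(\O)\longrightarrow H(\ol\K)/H^\circ(\ol\K)
\]
are injective, and the left one is bijective by Hensel's lemma. By Lemma~\ref{lem:retract}, it remains to show that the subgroup $\Gamma=H(\O)H^\circ(\ol\K)$ is all of $H(\ol\K)$.

Let $Z\subseteq H$ be the complement of the union of the open subschemes $hH^\circ$, $h\in H(\O)$. It is closed, its special fiber is empty, and $Z(\ol\K)=H(\ol\K)\smallsetminus\Gamma$. Thus $\omega$ is a unit in $\O[Z]$. Its inverse is a polynomial in the matrix entries with coefficients in $\O$, say of degree at most $m$, where $m\ge1$. So $|\omega|^{-1}\le\|g\|^m$ for all $g\in Z(\ol\K)$.

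Suppose that $Z(\ol\K)$ is nonempty. Then $\rho=\inf_{g\in Z(\ol\K)}\|g\|$ is greater than $1$, and we can choose $g\in Z(\ol\K)$ with $\|g\|<\rho^2$. Write $g=g_1g_2$ as in Lemma~\ref{lem:halving}. Both factors have norm less than $\rho$, so both lie in $\Gamma$. Then $g\in\Gamma$, a contradiction. \qed

\end{document}
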